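\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\An}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sD}{\mathsf D}
\newcommand{\td}{\widetilde d}
\newcommand{\ol}{\overline}
\newcommand{\mcl}{\mathcal}
\newcommand{\len}{\operatorname{len}}

\title{The optimal scale for comparing Liouville first passage percolation with Liouville quantum gravity}
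\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Gwynne proved that, for every $\xi>0$ and every fixed $\zeta\in(0,1)$, Liouville first passage percolation (LFPP) with mollification scale $\ep$ is bi-Lipschitz equivalent to the Liouville quantum gravity metric once points are replaced by balls of radius $\ep^{1-\zeta}$. We determine how small these balls can be. There is a sharp transition at
\[
\zeta\sim\Big(\frac{\pi\xi}{\log\log\ep^{-1}}\Big)^2 .
\]
Above it the best Lipschitz constants in both directions tend to $1$, and below it both tend to infinity. More generally, if $\zeta\to0$ and $\ep^{-\zeta}\to\infty$, the best constants are $1+o(1)+e^{(\pi\xi+o(1))/\sqrt\zeta}/\log\ep^{-1}$. These results hold in the subcritical, critical and supercritical phases. One step of the proof shows that the LFPP scaling constants are asymptotic to a multiple of $\ep^{1-\xi Q}$.
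\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Liouville first passage percolation}

Fix $\xi>0$. Let $h$ be a whole-plane Gaussian free field (GFF), write $h_r(z)$ for its average on $\partial B_r(z)$, and choose the additive constant so that $h_1(0)=0$. With $p_t(z)=\frac1{2\pi t}e^{-|z|^2/2t}$, put $h_\ep^*=h*p_{\ep^2/2}$. \emph{Liouville first passage percolation} (LFPP) is the metric
\[
D_h^\ep(z,w)=\inf_{P}\int_0^1e^{\xi h_\ep^*(P(t))}|P'(t)|\,dt ,
\]
where $P$ ranges over piecewise $C^1$ paths from $z$ to $w$. Let $\fa_\ep$ be the median of the least $D_h^\ep$-length of a path in $[0,1]^2$ joining the two vertical sides. By \cite[Proposition 1.1]{DG-tight}, $\fa_\ep=\ep^{1-\xi Q+o(1)}$ for some $Q=Q(\xi)>0$. The cases $Q>2$, $Q=2$ and $Q<2$ are called subcritical, critical and supercritical.

As $\ep\to0$, the metrics $\fa_\ep^{-1}D_h^\ep$ converge to the \emph{Liouville quantum gravity (LQG) metric} $D_h$. This was proved in the subcritical phase by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF} and Gwynne and Miller \cite{GM-unique}, using among other things \cite{DFGPS,GM-local}. The other phases are due to Ding and Gwynne \cite{DG-tight,DG-unique}, using work of Pfeffer \cite{Pfe}.

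Convergence concerns distances between points which are macroscopically far apart. Below scale $\ep$ the two metrics have nothing in common, since one is smooth and the other is fractal. This paper locates the scale at which they become comparable simultaneously at all locations.

\subsection{The LQG metric}\label{sec-lqg}

We allow metrics to take the value $\infty$. For a metric $d$, let $\len(P;d)$ be the $d$-length of a path $P$, and let $d(F_1,F_2;V)$ be the infimum of the $d$-lengths of paths in $V$ from $F_1$ to $F_2$. Let $A$ be an open Euclidean annulus. A \emph{crossing} of $A$ is a path in $\ol A$ joining its two boundary circles. A \emph{circuit} in $A$ is a path in $A$ which meets every crossing. The infima of their lengths are denoted $d(\text{across }A)$ and $d(\text{around }A)$.

We use the following known facts, valid for all $\xi>0$.
\begin{enumerate}[(F1)]
\item \textbf{Convergence} \cite[Theorem 1.3]{DG-unique}. We have $\fa_\ep^{-1}D_h^\ep\to D_h$ in probability for the topology on lower semicontinuous functions. In this topology $d_k\to d$ means that, for all $(z,w)$, we have $\liminf d_k(z_k,w_k)\ge d(z,w)$ for every sequence $(z_k,w_k)\to(z,w)$, and $d_k(z_k,w_k)\to d(z,w)$ for some such sequence.
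\item \textbf{Axioms} \cite[Theorem 1.8]{DG-unique}. Almost surely $D_h$ is a lower semicontinuous length metric. For open $V$, the metric $D_h(\cdot,\cdot;V)$ is determined by $h|_V$. Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$. For fixed $x\in\CC$ and $r>0$, a.s.\ $D_h(x+r\cdot,x+r\cdot)=D_{h(x+r\cdot)+Q\log r}$.
\item \textbf{Tightness} \cite[Proposition 4.1]{DG-tight}, \cite[Theorem 1.7]{Pfe}. For a fixed annulus, the $\fa_\ep^{-1}D_h^\ep$-distances across and around it, and their reciprocals, are tight over $\ep\in(0,1]$. The corresponding $D_h$-distances are a.s.\ positive and finite.
\end{enumerate}
Every weak LQG metric in the sense of \cite{DG-compare} is a constant multiple of $D_h$ \cite{DG-unique}, so nothing is lost by working with $D_h$.

\subsection{Main results}

Fix a non-empty, bounded, connected open set $U\subset\CC$. For $\rho>0$, let $K_\ep^+(\rho)$ and $K_\ep^-(\rho)$ be the smallest constants for which
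\begin{align}
\fa_\ep^{-1}D_h^\ep\big(B_\rho(z),B_\rho(w);B_\rho(U)\big)&\le K_\ep^+(\rho)\,D_h(z,w;U),\label{eq-K+}\\
D_h\big(B_\rho(z),B_\rho(w);B_\rho(U)\big)&\le K_\ep^-(\rho)\,\fa_\ep^{-1}D_h^\ep(z,w;U)\label{eq-K-}
\end{align}
hold for all $z,w\in U$. Here $B_\rho(U)$ is the open $\rho$-neighborhood of $U$. Both constants are non-increasing in $\rho$.

The main theorem of Ding and Gwynne \cite[Theorem 1.8]{DG-compare} says that for fixed $\zeta\in(0,1)$ we have $K_\ep^\pm(\ep^{1-\zeta})\le C_0(\zeta)$ with probability tending to $1$. In the subcritical phase, and again at polynomial scales, Devlin \cite{Dev23} showed that the constant in a version of this comparison can be taken close to $1$, and deduced that LFPP converges almost surely; see also \cite{Dev26}. Our first theorem gives the optimal constant and the optimal scale, for all $\xi$. Throughout the paper,
\[
\ell:=\log\ep^{-1}.
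\]

\begin{thm}\label{thm-threshold}
For each $\xi>0$ there is $b_0>0$ with the following property. Let $\zeta=\zeta(\ep)\in(0,1)$ satisfy $\ep^{1-\zeta}\to0$ as $\ep\to0$.
\begin{enumerate}[(i)]
\item If $\pi\xi/\sqrt\zeta\le\log\ell-b_0\log\log\ell$, then $K_\ep^+(\ep^{1-\zeta})$ and $K_\ep^-(\ep^{1-\zeta})$ tend to $1$ in probability.
\item If $\pi\xi/\sqrt\zeta\ge\log\ell+b_0\log\log\ell$, then both tend to $\infty$ in probability.
\end{enumerate}
\end{thm}

In particular, take $\zeta=\kappa/(\log\log\ep^{-1})^2$. If $\kappa>\pi^2\xi^2$, the comparison holds with constant $1+o(1)$. If $\kappa<\pi^2\xi^2$, it fails in both directions for every constant. So it fails, for example, at scale $\ep(\log\ep^{-1})^p$ for every $p$, and even at scale $\ep\exp((\log\ep^{-1})^{0.99})$. Note that the unknown exponent $Q$ does not appear in the threshold.

Theorem~\ref{thm-threshold} follows from an estimate of the best constants at all scales between $\ep$ and the polynomial ones.

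\begin{thm}\label{thm-constant}
Let $\xi>0$, and let $\zeta=\zeta(\ep)$ satisfy $\zeta\to0$ and $\zeta\ell\to\infty$. Put
\[
\Theta:=\ell^{-1}\exp\big(\pi\xi/\sqrt\zeta\big).
\]
For each $\delta>0$ and both signs, with probability tending to $1$ as $\ep\to0$,
\begin{equation}\label{eq-main}
\max\{1-\delta,\ \Upsilon^{-1}\Theta\}\le K_\ep^\pm(\ep^{1-\zeta})\le1+\delta+\Upsilon\Theta ,
\end{equation}
where $\Upsilon=e^{\delta/\sqrt\zeta}$. If also $\zeta\ge(\log\ell)^{-4}$, then \eqref{eq-main} holds with $\Upsilon=\zeta^{-b}$, where $b$ depends only on $\xi$.
\end{thm}

To work at these scales we need more information about $\fa_\ep$ than the literature provides. By \cite[Theorem 1.11]{DG-compare}, the ratio $\fa_\ep/\ep^{1-\xi Q}$ lies between two powers of $\ell$. In the subcritical phase the exponents can be taken arbitrarily close to zero \cite{Dev23}. We obtain the following statement, predicted in \cite[Section 1.3]{DG-compare}, as a step in the proof of Theorem~\ref{thm-constant}.

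\begin{thm}\label{thm-a}
For each $\xi>0$, the limit $c_*=\lim_{\ep\to0}\fa_\ep/\ep^{1-\xi Q}$ exists in $(0,\infty)$.
\end{thm}

We do not determine the exact power of $\zeta$ in \eqref{eq-main}, and hence not the behavior inside the window of Theorem~\ref{thm-threshold}. Our argument also gives no rate in Theorem~\ref{thm-a}.

\section{Preliminaries}

\subsection{Notational conventions}

The letters $c,C$ denote positive constants which depend only on $\xi$ and may change from line to line. ``With high probability'' means with probability tending to $1$ as $\ep\to0$. A family of random variables \emph{has Gaussian tails} if $\PP[|X|>t]\le Ce^{-ct^2}$ uniformly over the family.

We write $\An_{s,t}(x)=B_t(x)\setminus\ol{B_s(x)}$ and $\|f\|_\nabla^2=\frac1{2\pi}\int|\nabla f|^2$. This is the Cameron--Martin norm of $h$ modulo constants. An event is \emph{local to} $V$ if it is determined by $h|_V$ modulo additive constants.

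Diameters are Euclidean. Suppose that finitely many paths have connected union. Then any two points of the union are joined in it by a path whose length is at most the sum of their lengths, and the whole union is traced by a path of at most twice that length. We use this without comment.

\subsection{Near-independence across disks and annuli}

The next lemma takes the place of the lemma on concentric annuli in \cite[Lemma 3.1]{GM-local}. It is in the spirit of the checkerboard estimate of Guerra, Rosen and Simon \cite{GRS}.

\begin{lem}\label{lem-decouple}
There is a universal $\beta\in(0,1)$ with the following property. For $i=1,\dots,k$, let $(V_i,V_i^+)$ be a pair of the form $(B_{6s}(x),B_{7s}(x))$ or $(\An_{s/2,3s}(x),\An_{s/3,4s}(x))$. If the sets $V_i^+$ are disjoint and $E_i$ is local to $V_i$, then
\begin{equation}\label{eq-decouple}
\PP\Big[\bigcap_iE_i\Big]\le\prod_i\PP[E_i]^\beta .
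\end{equation}
\end{lem}

\begin{proof}
For a test function $\varphi$ of integral zero, the standard deviation of $(h,\varphi)$ is $\sigma(\varphi)=\sup\{\int f\varphi:\|f\|_\nabla\le1\}$. Given $f$, subtract its mean on $V_i^+$ and multiply by a standard cutoff which equals $1$ on $V_i$ and is supported in $V_i^+$. Call the result $f_i$. By the Poincar\'e inequality, $\sum_i\|f_i\|_\nabla^2\le\beta^{-1}\|f\|_\nabla^2$ for a universal $\beta\in(0,1)$. If each $\varphi_i$ is supported in $V_i$ and has integral zero, then
\[
\int f\sum_i\varphi_i=\sum_i\int f_i\varphi_i\le\beta^{-1/2}\|f\|_\nabla\Big(\sum_i\sigma(\varphi_i)^2\Big)^{1/2}.
\]
Thus $\sigma(\sum_i\varphi_i)^2\le\beta^{-1}\sum_i\sigma(\varphi_i)^2$.

We now use the Brascamp--Lieb inequality in the form \cite[Theorem 1(i)]{CDP}: if centered jointly Gaussian vectors $X_i$ have joint covariance matrix at most $p$ times its block diagonal part, then $\EE\prod_iF_i(X_i)\le\prod_i\EE[F_i(X_i)^p]^{1/p}$ for all $F_i\ge0$. This proves \eqref{eq-decouple} for events depending on finitely many test functions. The general case follows by approximation.
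\end{proof}

We record two consequences. First, let $S\subset r\ZZ^2$ be finite, and for $x\in S$ let $E_x$ be local to $B_{6r}(x)$ with $\PP[E_x]\le q$. Any $1000N$ grid points include $N$ points at mutual distances at least $14r$. Hence
\begin{equation}\label{eq-grid}
\PP[\text{at least $1000N$ of the $E_x$ occur}]\le(\#S\cdot q^\beta)^N .
\end{equation}
Second, let $s_j=e^jr$, and for $J$ values of $j\in\ZZ$ let $E_j$ be local to $\An_{s_j/2,3s_j}(x)$ with $\PP[E_j]\le q$. Considering residue classes modulo $3$ gives
\begin{equation}\label{eq-concentric}
\PP[\text{at least $k$ of the $E_j$ occur}]\le2^Jq^{\beta k/3}.
\end{equation}

\subsection{Localized LFPP}

As in \cite{DFGPS,DG-compare}, we truncate the heat kernel to make LFPP local. Here the range of the truncation is a free parameter. Fix a smooth radial function $\psi:\CC\to[0,1]$ which equals $1$ on $B_{1/20}(0)$ and is supported in $B_{1/10}(0)$. For $0<\ep\le r$, let $k_{\ep,r}$ be the probability density proportional to $\psi(\cdot/r)p_{\ep^2/2}$, and put $h^*_{\ep,r}=h*k_{\ep,r}$.

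\begin{lem}\label{lem-trunc}
For $0<\ep\le r$, $x\in\CC$ and $u>0$,
\[
\PP\Big[\sup_{B_r(x)}|h^*_{\ep,r}-h_\ep^*|>u\Big]\le C\exp(-cu^2r^2/\ep^2).
\]
\end{lem}

\begin{proof}
By scaling, take $r=1$ and $x=0$. With $p=p_{\ep^2/2}$ and $Z=\int\psi p$, we have $k_{\ep,1}-p=(Z^{-1}-1)\psi p-(1-\psi)p$. This function has integral zero, and each of its Schwartz seminorms is $O(e^{-c/\ep^2})$. Its convolution with $h$ is therefore a smooth stationary Gaussian field whose derivatives of order at most two have variance $O(\ep^2)$. Apply the Sobolev inequality and the Borell--TIS inequality.
\end{proof}

It is convenient to normalize LFPP by a pure power. Put
\[
\phi(\ep)=\fa_\ep\ep^{\xi Q-1},\qquad \sD^\ep=\ep^{\xi Q-1}D_h^\ep=\phi(\ep)\,\fa_\ep^{-1}D_h^\ep .
\]
Define $\sD^{\ep,r}$ in the same way as $\sD^\ep$, with $h^*_{\ep,r}$ in place of $h_\ep^*$. To treat LFPP and LQG together, we set $\sD^0=\sD^{0,r}=D_h$ and $\phi(0)=1$. The field $h'=h(x+r\cdot)-h_r(x)$ has the law of $h$, and a change of variables, or (F2) when $\ep=0$, gives
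\begin{equation}\label{eq-scaling}
\sD_h^{\ep,s}(x+r\cdot,x+r\cdot)=r^{\xi Q}e^{\xi h_r(x)}\,\sD_{h'}^{\ep/r,s/r}.
\end{equation}
The same identity holds without truncation. The function $\phi$ is bounded above and below on compact subsets of $(0,1]$. For fixed $a\in(0,1)$, so is $\phi(\ep/a)/\phi(\ep)$ on all of $[0,a]$. This follows from scaling and (F3), applied to the distances across $\An_{a,2a}(0)$ and $\An_{1,2}(0)$.

\subsection{Tail bounds for distances}

\begin{defn}
A \emph{test path} for $(x,r)$ is a path in $B_{3r}(x)$ of diameter at least $r/10$. A \emph{net} for $(x,r)$ is a path in $B_{5r}(x)$ which meets every test path.
\end{defn}

The following properties are immediate; the second uses the first.
\begin{enumerate}[(N1)]
\item A path of diameter at least $r$ which meets $B_{2r}(x)$ contains a test path for $(x,r)$.
\item A net for $(x,r)$ passes within $r/20$ of every point of $\ol{B_{2r}(x)}$. Hence it meets every net for $(x',r')$ if $|x-x'|\le2r$ and $r/2\le r'\le2r$.
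\end{enumerate}

For $0\le\ep\le r$, put $W=\phi(\ep/r)r^{\xi Q}e^{\xi h_r(x)}$. Let $X_r^\ep(x)$ be the infimum of those $t\ge0$ such that, in the metric $\sD^{\ep,r}$, some net for $(x,r)$ has length at most $e^tW$ and every test path has length at least $e^{-t}W$. This variable is local to $B_{6r}(x)$. By \eqref{eq-scaling} it has the law of $X_1^{\ep/r}(0)$.

Closely related tail bounds, with a logarithmic loss in the upper tail, appear in \cite{DDDF,DG-tight}. We need them without that loss.

\begin{lem}\label{lem-tail}
The variables $X_r^\ep(x)$ have Gaussian tails. Moreover, for $0\le\ep\le s/10$, $A=\An_{s,es}(x)$ and $t>0$,
\begin{equation}\label{eq-ratio}
\PP\big[\sD^{\ep,s}(\text{around }A)>e^t\,\sD^{\ep,s}(\text{across }A)\big]\le Ce^{-ct^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $u(t)=\sup_{\ep\in[0,1]}\PP[X_1^\ep(0)\ge t]$. Consider the annuli $\An_{0.01,0.011}(y)$ for $y\in(0.01\ZZ^2)\cap B_4(0)$. Every test path for $(0,1)$ crosses one of them, and circuits in neighboring ones intersect. So $u(t)\to0$ as $t\to\infty$, by (F3) and Lemma~\ref{lem-trunc}.

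Let $N=\lceil5/\beta\rceil$, and fix $a$ with $1/a$ an integer and $(1000N+2)a<1/15$. For $\ep\in[a,1]$ we have $X_1^\ep(0)\le C+\xi\sup_{B_5(0)}|h^*_{\ep,1}|$, which has Gaussian tails.

Now let $\ep<a$ and $S=a\ZZ^2\cap[-3,3]^2$. Suppose that fewer than $1000N$ points $y\in S$ have $X_a^\ep(y)\ge t$. Take the rows and columns of $S$ which contain no such point, and take a nearly shortest net for $(y,a)$ for each $y$ on them. The union of these nets is connected by (N2). A test path for $(0,1)$ has horizontal or vertical extent at least $1/15$, so it meets the line through one of the chosen rows or columns. By (N1) it contains a test path for one of the chosen $(y,a)$. It follows that
\[
X_1^\ep(0)\le t+C+\xi\max_{y\in S}|h_a(y)|+\xi\sup_{B_5(0)}|h^*_{\ep,a}-h^*_{\ep,1}| ,
\]
where the last term is absent if $\ep=0$. By \eqref{eq-grid} and Lemma~\ref{lem-trunc},
\[
u(2t)\le Ce^{-ct^2}+Cu(t)^5 .
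\]
Choose $u_0>0$ with $Cu_0^4\le1/2$. Choose $t_0$ so large that $u(t_0)\le u_0/e$ and $Ce^{-c4^kt_0^2}\le\frac12u_0e^{-4^{k+1}}$ for all $k\ge0$. Induction gives $u(2^kt_0)\le u_0e^{-4^k}$, which is the first claim.

For \eqref{eq-ratio}, take $s=1$ and $x=0$. Place finitely many points $y$ around $\partial B_2(0)$ with spacing at most $1/10$. Nets for the pairs $(y,1/10)$ together form a circuit in $A$, and every crossing of $A$ contains a test path for one of these pairs. Apply the first claim and Lemma~\ref{lem-trunc}.
\end{proof}

\section{Proofs}

\subsection{Outline of the proof}

Write $\rho=\ep^{1-\zeta}=\ep e^n$. The comparison can fail near a point only if there is a \emph{bottleneck} there: two short paths lead from distance $\rho$ down to microscopic distance, and at no intermediate scale can one pass cheaply from the first to the second. Distances are then governed by the microscopic region, where LFPP and LQG may differ greatly.

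If passing between the paths costs $e^{\xi M}$ times their length at each scale, then on most circles around the point the field rises and falls by $M$ twice. The cheapest such profile is $Mg_0$, where
\begin{equation}\label{eq-g0}
g_0(y)=\tfrac2\pi\operatorname{dist}(\arg y,\pi\ZZ).
\end{equation}
Over $n$ scales it has probability about $\exp(-2nM^2/\pi^2)$. It occurs somewhere when this exceeds $\ep^2$, that is, when $M<\pi/\sqrt\zeta$. Following the two paths through all $n$ scales has total cost about $n$, so the distortion is about $e^{\xi M}/n$. Up to a power of $\zeta$, this is $\Theta$.

Section~\ref{sec-surgery} gives a deterministic lemma for steering a path around a sparse set of points where the metrics disagree. In Sections~\ref{sec-renorm} and~\ref{sec-a} we iterate it to show that such points are very rare, and we deduce Theorem~\ref{thm-a}. Section~\ref{sec-upper} bounds the probability of a bottleneck from above, and Section~\ref{sec-lower} constructs bottlenecks.

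Comparing two metrics by joining up circuits in well-behaved annuli is the method of \cite{GM-local,DG-compare}. The idea of then using macroscopic distances to control $\fa_\ep$ is also from \cite{DG-compare}. Our iteration follows the usual pattern of multi-scale arguments with sparse bad boxes. What makes it work here is that avoiding a bad box, with $m$ annuli to choose from, changes lengths by a factor of only $1+O(1/m)$.

For the sign $+$ we write $(d,\td)=(D_h,\sD^\ep)$, and for the sign $-$ we write $(d,\td)=(\sD^\ep,D_h)$. In both cases the aim is to bound $\td$ by $d$. The \emph{pair truncated at $r$} is obtained by replacing $\sD^\ep$ with $\sD^{\ep,r}$.

\subsection{Good points and the removal of bad points}\label{sec-surgery}

This subsection is deterministic. Distances to individual points may be infinite, so we join pieces of paths by means of loops.

\begin{defn}
Let $|z-w|=r$. A \emph{dumbbell} for $(z,w)$ is a path which, for both $y=z$ and $y=w$, meets every path from $y$ to $\partial B_{r/4}(y)$. A point $x$ is \emph{$L$-good at scale $r$} if, for all $z\in B_r(x)$ and $w\in\partial B_r(z)$,
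\[
\inf\{\len(\Gamma;\td):\Gamma\subset B_{5r}(x)\text{ is a dumbbell for }(z,w)\}\le L\,d(z,w;B_{3r}(x)).
\]
\end{defn}

Dumbbells for $(z,y)$ and $(y,w)$ with $|z-y|=|y-w|=r$ must intersect. Indeed, both leave $B_{r/4}(y)$. Follow a radius from $y$ until it first meets one of the two, and continue along that dumbbell to $\partial B_{r/4}(y)$. The resulting path meets the other dumbbell, necessarily at a point of the first.

This leads to the following \emph{chaining} procedure. Given a path $P$ from $z$ to $w$ with $|z-w|\ge r$, let $z_0=z$ and let $z_{i+1}$ be the first point of $P$ after $z_i$ at distance $r$ from $z_i$, as long as there is one. Choose a dumbbell $\Gamma_i$ for each pair $(z_i,z_{i+1})$. Concatenating one subpath of each $\Gamma_i$ gives a path from $B_{2r}(z)$ to $B_{2r}(w)$.

\begin{defn}
An annulus $A$ is \emph{$\Lambda$-bridged} if any two crossings $\gamma_1,\gamma_2$ of $A$ satisfy
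\[
\td(\gamma_1,\gamma_2;\ol A)\le\Lambda\max\{\len(\gamma_1;\td),\len(\gamma_2;\td)\}.
\]
\end{defn}

This holds if $\td(\text{around }A)\le\Lambda\,\td(\text{across }A)$. Being bridged is a weaker condition, and the difference is needed to get the constant $\pi\xi$. Put
\[
\mcl A(x;r,\rho)=\{\An_{e^jr,e^{j+1}r}(x):j\in\ZZ,\ j\ge5,\ e^{j+1}r\le\rho/10\}.
\]
This family has between $\log(\rho/r)-9$ and $\log(\rho/r)$ members.

\begin{lem}\label{lem-surgery}
Let $\rho\ge100r$, let $N\ge0$ and $m\ge1$ be integers, and let $V$ be a bounded open set. Let $\mcl B\subset r\ZZ^2\cap B_r(V)$, and suppose that:
\begin{enumerate}[(i)]
\item every point of $r\ZZ^2\cap B_r(V)$ outside $\mcl B$ is $L$-good at scale $r$;
\item every open ball of radius $\rho$ contains at most $N$ points of $\mcl B$;
\item for each $x\in\mcl B$, at least $m+4N$ annuli of $\mcl A(x;r,\rho)$ are $\Lambda$-bridged.
\end{enumerate}
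Then for all $z,w\in V$,
\[
\td\big(B_\rho(z),B_\rho(w);B_\rho(V)\big)\le L\Big(1+\frac{2N\Lambda}m\Big)d(z,w;V).
\]
\end{lem}

\begin{proof}
We may assume $|z-w|\ge2\rho$. Let $P$ be a path in $V$ from $z$ to $w$ of finite $d$-length, and let $L'>L$ and $\Lambda'>\Lambda$. Put $\mcl H=\bigcup_{x\in\mcl B}\ol{B_{5r}(x)}$.

\emph{Step 1: a path which is short outside $\mcl H$.} Apply chaining to $P$, and let $x_i$ be a grid point nearest to $z_i$. If $x_i\notin\mcl B$, choose $\Gamma_i\subset B_{5r}(x_i)$ with $\td$-length at most $L'$ times the $d$-length of $P$ between $z_i$ and $z_{i+1}$. If $x_i\in\mcl B$, choose any dumbbell in $B_{5r}(x_i)$. We get a path $P'\subset B_{6r}(V)$ from $B_{2r}(z)$ to $B_{2r}(w)$.

Let $\mu$ be the measure on $\CC$ given by $\td$-length, with multiplicity, along the pieces of $P'$ for which $x_i\notin\mcl B$. Then $\mu(\CC)\le L'\len(P;d)$. The other pieces lie in $\mcl H$.

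\emph{Step 2: choice of annuli.} Let $x\in\mcl B$. Discard each annulus $\An_{s,es}(x)\in\mcl A(x;r,\rho)$ for which some $y\in\mcl B$ has $s/e\le|y-x|\le e^2s$. By (ii), at most $4N$ annuli are discarded. A point lies in at most two of the closed annuli. So some remaining $\Lambda$-bridged annulus $A_x=\An_{s_x,es_x}(x)$ satisfies
\begin{equation}\label{eq-cheap}
\mu(\ol{A_x})\le\frac2m\,\mu(B_\rho(x)).
\end{equation}
Let $I_x=B_{s_x}(x)$ and $O_x=\ol{B_{es_x}(x)}$. For each $y\in\mcl B$, either $\ol{B_{5r}(y)}\subset I_x$ or $|y-x|>e^2s_x$. In particular $\ol{A_x}$ is disjoint from $\mcl H$.

Select $x\in\mcl B$ with $s_x$ maximal, delete all $y$ with $\ol{B_{5r}(y)}\subset I_x$, and repeat with the points which remain. Since $e^2>2e$, the selected points have disjoint disks $O_x$. Their disks $I_x$ cover $\mcl H$.

\emph{Step 3: surgery.} Treat the selected points in turn, doing nothing if the current path avoids $I_x$. Suppose it meets $I_x$. If it starts in $O_x$, delete everything before its last visit to $\ol{I_x}$. If it ends in $O_x$, delete everything after its first visit to $\ol{I_x}$.

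Otherwise, take the crossing of $A_x$ which ends at the first visit to $\ol{I_x}$ and the crossing which begins at the last visit. Both are subpaths of $P'$, because earlier bridges lie in other disks. Both avoid $\mcl H$, so their lengths are at most $\mu(\ol{A_x})$. Join them by a bridge in $\ol{A_x}$ of length at most $\Lambda'\mu(\ol{A_x})$, and delete the part of the path between the ends of the bridge.

An endpoint moves only within one disk $O_x$, whose diameter is at most $\rho/5$. So the final path joins $B_\rho(z)$ to $B_\rho(w)$ in $B_\rho(V)$. It avoids $\mcl H$, and consists of bridges and non-overlapping subpaths of $P'$. By \eqref{eq-cheap} and (ii), its length is at most
\[
\mu(\CC)+\frac{2\Lambda'}m\sum_{x\in\mcl B}\mu(B_\rho(x))\le\Big(1+\frac{2N\Lambda'}m\Big)L'\len(P;d).\qedhere
\]
\end{proof}

\subsection{Passing from one scale to the next}\label{sec-renorm}

Let $q_\pm(\ep,L)$ be the probability that $0$ is not $L$-good at scale $1$ for the pair truncated at $1$. The event that $x$ is not $L$-good at scale $r$ for the pair truncated at $r$ is local to $B_{6r}(x)$. By \eqref{eq-scaling} its probability is $q_\pm(\ep/r,L)$.

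\begin{lem}\label{lem-event}
There are $c_0>0$ and $\Lambda_0\ge e$ such that the following holds for all sufficiently large $R$, all $\Lambda\ge\Lambda_0$ and all $\ep\le R^{-3}$. With probability at least $1-R^{-c_0(\log\Lambda)^2}$:
\begin{enumerate}[(i)]
\item for $r\in\{R^{-2},R^{-1}\}$ and $x\in r\ZZ^2\cap B_5(0)$, at least $\frac12\log R$ annuli $A\in\mcl A(x;r,Rr)$ satisfy $\td(\text{around }A)\le\Lambda\,\td(\text{across }A)$;
\item for $r\in\{R^{-2},1\}$, the $\sD^\ep$-length and the $\sD^{\ep,r}$-length of any path in $B_{10}(0)$ agree up to a factor $1+\Lambda/\log R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=\log\Lambda/(\xi\log R)$. Consider the event that $|h^*_{\ep,s}-h_\ep^*|\le u$ on $B_{10}(0)$ whenever $s\in\{R^{-2},1\}$ or $s$ is the inner radius of an annulus in (i). By Lemma~\ref{lem-trunc} it fails with probability at most $CR^5e^{-cu^2R^2}\le R^{-(\log\Lambda)^2}$. It implies (ii), since $e^{\xi u}=\Lambda^{1/\log R}\le1+\Lambda/\log R$.

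On this event, an annulus with inner radius $s$ has the property in (i) if it has that property for the metric truncated at $s$, with $\Lambda^{1/2}$ in place of $\Lambda$. By \eqref{eq-ratio}, the latter fails with probability at most $e^{-c(\log\Lambda)^2}$. If (i) fails at $x$, at least $\frac13\log R$ annuli fail there. By \eqref{eq-concentric} and a union bound, this happens for some $x$ and $r$ with probability at most $R^{6-c(\log\Lambda)^2}$. Take $\Lambda_0$ large.
\end{proof}

Write $\mcl E$ for the event of the lemma and $\kappa=2\Lambda/\log R$. A path which crosses $\frac12\log R$ disjoint annuli spends at most a fraction $2/\log R$ of its length in one of them. So on $\mcl E$, for $s\in\{R^{-1},1\}$ and $y\in B_4(0)$,
\begin{equation}\label{eq-circuit}
\td\big(\text{around }\An_{10s/R,\,s/8}(y)\big)\le\kappa\,\td\big(\text{across }\An_{10s/R,\,s/8}(y)\big).
\end{equation}
Attaching two such circuits to a path gives the following.
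\begin{enumerate}
\item[($\star$)] Let $z,w\in B_4(0)$ with $|z-w|=s\in\{R^{-1},1\}$, and let $\gamma$ be a path from $B_{10s/R}(z)$ to $B_{10s/R}(w)$. On $\mcl E$ there is a dumbbell for $(z,w)$ in $\gamma\cup B_{s/8}(z)\cup B_{s/8}(w)$ of $\td$-length at most $(1+5\kappa)\len(\gamma;\td)$.
\end{enumerate}

\begin{lem}\label{lem-step}
Let $R$ be sufficiently large, $\Lambda\ge\Lambda_0$, $L>0$ and $\ep\le1/R$. For each integer $N$ with $1\le N\le10^{-5}\log R$,
\[
q_\pm\Big(\ep R^{-2},\ L\Big(1+\frac{CN\Lambda}{\log R}\Big)^4\Big)\le\big(R^5q_\pm(\ep,L)^\beta\big)^N+R^{-c_0(\log\Lambda)^2}.
\]
\end{lem}

\begin{proof}
Work with mollification scale $\ep R^{-2}$, and let $r=R^{-2}$. Let $\mcl B$ be the set of points of $r\ZZ^2\cap B_{3+r}(0)$ which are not $L$-good at scale $r$ for the pair truncated at $r$. By \eqref{eq-grid} and Lemma~\ref{lem-event}, outside an event whose probability is at most the right side above, $\#\mcl B<1000N$ and $\mcl E$ occurs.

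By Lemma~\ref{lem-event}(ii), the other grid points are then $(1+\kappa)L$-good for the untruncated pair. Apply Lemma~\ref{lem-surgery} with $V=B_3(0)$, $\rho=1/R$, $m=\lceil\frac14\log R\rceil$, and $1000N$ in place of $N$. For $z\in B_1(0)$ and $|w-z|=1$, this gives a path in $B_4(0)$ from $B_\rho(z)$ to $B_\rho(w)$. Turn it into a dumbbell by ($\star$) with $s=1$, and pass to the pair truncated at $1$ by Lemma~\ref{lem-event}(ii). Each of these four operations costs a factor of at most $1+CN\Lambda/\log R$.
\end{proof}

The iteration is started using (F1). Let $F_1,F_2$ be disjoint closed disks or disjoint circles. Then $0<D_h(F_1,F_2)<\infty$ a.s., by (F3) and a chain of nets. For fixed $u,\delta>0$, (F1) and compactness show that with high probability
\begin{equation}\label{eq-conv}
e^{-\delta}\fa_\ep^{-1}D_h^\ep\big(B_u(F_1),B_u(F_2)\big)<D_h(F_1,F_2)<e^\delta\fa_\ep^{-1}D_h^\ep(F_1,F_2).
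\end{equation}

\begin{lem}\label{lem-base}
For each $\delta>0$, we have $q_\pm(\ep,e^\delta\phi(\ep)^{\pm1})\to0$ as $\ep\to0$.
\end{lem}

\begin{proof}
In this proof we divide $\sD^\ep$ by $\phi(\ep)$, which does not affect $\mcl E$. We must then show that $0$ is $e^\delta$-good. Take $\Lambda=\Lambda_0$, fix a large $R$, and put $r=R^{-2}$ and $\rho=R^{-1}$. Apply \eqref{eq-conv} to the finitely many disjoint pairs of disks $\ol{B_r(x)}$ with $x\in r\ZZ^2\cap B_4(0)$. We find that with high probability, for all $z,w\in B_3(0)$ with $|z-w|=\rho$, some path $\gamma$ from $B_{3r}(z)$ to $B_{3r}(w)$ has $\td$-length at most $(1+\kappa)d(z,w)$.

Suppose that this holds and that $\mcl E$ occurs. If $\gamma$ leaves $B_{1/8}(z)$, then \eqref{eq-circuit} gives a circuit in $\An_{10\rho,1/8}(z)$ of length at most $2\kappa\len(\gamma;\td)$. Replace the part of $\gamma$ between its first and last visits to this circuit by a piece of the circuit. In either case ($\star$), with $s=\rho$, now gives a dumbbell for $(z,w)$ in $B_{1/8}(z)$ of length at most $(1+5\kappa)^3d(z,w)$.

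Let $P$ be a path in $B_3(0)$ whose endpoints are at distance $1$. Apply chaining at scale $\rho$ with these dumbbells, and then ($\star$) with $s=1$. We get a dumbbell in $B_5(0)$ for the endpoints of $P$, of length at most $(1+5\kappa)^4\len(P;d)$. Truncation costs a further factor $1+\kappa$. As $R\to\infty$, both $\kappa$ and our bound for $\PP[\mcl E^c]$ tend to zero.
\end{proof}

\subsection{Scaling constants and the probability of a bad point}\label{sec-a}

We first check that the best constants cannot be asymptotically less than $1$.

\begin{lem}\label{lem-one}
If $\rho=\rho(\ep)\to0$ and $\delta>0$, then $K_\ep^\pm(\rho)\ge e^{-\delta}$ with high probability.
\end{lem}

\begin{proof}
Let $F_1,F_2$ be the boundary circles of an annulus whose closure lies in $U$, and fix a small $u>0$. The distance between $B_u(F_1)$ and $B_u(F_2)$ can be computed using paths in $U$. So \eqref{eq-K+}, \eqref{eq-K-} and \eqref{eq-conv} show that with high probability
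\[
D_h\big(B_{2u}(F_1),B_{2u}(F_2)\big)\le e^{\delta/2}K_\ep^\pm(\rho)\,D_h(F_1,F_2).
\]
Here we apply \eqref{eq-conv} to $F_1,F_2$, and also to the two circles obtained by moving them a distance $3u/2$ into the annulus. By lower semicontinuity, the left side increases to $D_h(F_1,F_2)$ as $u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-a}]
Put $G(R)=\exp(-\frac{c_0}{200}\log R\,(\log\log R)^2)$. Apply Lemma~\ref{lem-step} with $\Lambda=(\log R)^{1/4}$ and $N=\lceil\Lambda\rceil$. For large $R$ we have $R^5G(R)^\beta\le1/R$, and both $R^{-N}$ and $R^{-c_0(\log\Lambda)^2}$ are at most $\frac12G(R^2)$. So for large $R$ and $\ep\le1/R$,
\begin{equation}\label{eq-iterate}
q_\pm(\ep,L)\le G(R)\quad\Longrightarrow\quad q_\pm\big(\ep R^{-2},Le^{C/\sqrt{\log R}}\big)\le G(R^2).
\end{equation}

Fix $\delta>0$. Choose $R_*$ so large that \eqref{eq-iterate} holds for $R\ge R_*$ and $\sum_{k\ge0}C(2^k\log R_*)^{-1/2}\le\delta$. By Lemma~\ref{lem-base} there is $\ep_0\le R_*^{-3}$ with $q_\pm(\ep_0,e^\delta\phi(\ep_0)^{\pm1})\le G(R_*^3)$ for both signs. For $R_0\in[R_*,R_*^3]$, put
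\[
R_k=R_0^{2^k},\qquad \ep_k=\ep_0R_0^2R_k^{-2}.
\]
Then $\ep_k\le1/R_k$ and $\ep_{k+1}=\ep_kR_k^{-2}$. By induction, $q_\pm(\ep_k,e^{2\delta}\phi(\ep_0)^{\pm1})\le G(R_k)$ for all $k$. The intervals $[2^k-1,3(2^k-1)]$, $k\ge1$, cover $[1,\infty)$. So every $\ep\le\ep_0R_*^{-2}$ equals $\ep_k$ for some choice of $R_0$ and $k$, and then $R_k\ge(\ep_0/\ep)^{1/2}$. We conclude that for all small $\ep$,
\begin{equation}\label{eq-allscales}
q_\pm\big(\ep,e^{2\delta}\phi(\ep_0)^{\pm1}\big)\le\exp(-c\,\ell\log^2\ell).
\end{equation}

Now let $r=\sqrt\ep$. By \eqref{eq-allscales}, Lemma~\ref{lem-trunc} and a union bound, with high probability all points of $r\ZZ^2\cap B_r(U)$ are $e^{3\delta}\phi(\ep_0)^{\pm1}$-good at scale $r$ for the untruncated pair. Lemma~\ref{lem-surgery} with $\mcl B=\emptyset$ and $N=0$ gives
\[
K_\ep^\pm(100\sqrt\ep)\le e^{3\delta}\big(\phi(\ep_0)/\phi(\ep)\big)^{\pm1}.
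\]
By Lemma~\ref{lem-one}, $|\log\phi(\ep)-\log\phi(\ep_0)|\le4\delta$ for all small $\ep$. Since $\delta$ is arbitrary, $\log\phi(\ep)$ is Cauchy as $\ep\to0$.
\end{proof}

From now on we use freely that $\phi$ is bounded above and below on $[0,1]$.

\begin{prop}\label{prop-bad}
\begin{enumerate}[(a)]
\item For each $t>0$ and all small $\ep$, we have $q_\pm(\ep,c_*^{\pm1}e^t)\le\exp(-c\,\ell\log^2\ell)$.
\item For each $T>0$ there are $\ep_1,t_1>0$ such that $q_\pm(\ep,c_*^{\pm1}e^t)\le e^{-Tt^2}$ whenever $\ep\le\ep_1$ and $t\ge t_1$.
\end{enumerate}
\end{prop}

\begin{proof}
In the preceding proof $|\log c_*-\log\phi(\ep_0)|\le4\delta$, so (a) follows from \eqref{eq-allscales} with $\delta=t/6$.

For (b), let $z\in B_1(0)$ and $|w-z|=1$. A net for $(0,1)$ is a dumbbell for $(z,w)$, and a path in $B_3(0)$ from $z$ to $w$ is a test path. So Lemma~\ref{lem-tail} gives $q_\pm(\ep,e^s)\le Ce^{-cs^2}$ for all $\ep\le1$ and $s>0$. Choose $N$ with $\beta cN>36T$. Then choose a large $R$ with $N\le10^{-5}\log R$ and $c_0\log R>36T$. Lemma~\ref{lem-step} with $L=\Lambda=e^s$ gives $q_\pm(\ep,c_*^{\pm1}e^{6s})\le e^{-36Ts^2}$ for all $\ep\le R^{-3}$ and all large $s$.
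\end{proof}

\subsection{Upper bound for the Lipschitz constants}\label{sec-upper}

For the rest of the paper $\zeta$ is as in Theorem~\ref{thm-constant}, and
\[
n=\zeta\ell,\qquad\rho=\ep^{1-\zeta}=\ep e^n,\qquad M=\pi/\sqrt\zeta .
\]
Thus $n,M\to\infty$, $nM^2=\pi^2\ell$ and $\Theta=e^{\xi M}/\ell$. Let $\theta_0>0$ be sufficiently small, depending only on $\xi$. We prove both parts of the theorem at once, using a parameter $\theta$ chosen in one of two ways:
\begin{enumerate}[(I)]
\item $\theta$ is a fixed number in $(0,\theta_0]$;
\item $\zeta\ge(\log\ell)^{-4}$ and $\theta=(\log M)/M$.
\end{enumerate}
In both cases, for small $\ep$,
\begin{equation}\label{eq-theta}
\theta\le\theta_0,\qquad \log\theta^{-1}\le\log M\le\theta M,\qquad n\ge\theta^{-6}.
\end{equation}
Constants do not depend on $\theta$, although how small $\ep$ must be may depend on it. By \eqref{eq-theta}, a factor $e^{C\theta M}$ absorbs fixed powers of $M$ and of $1/\theta$.

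Fix $\delta\in(0,1)$. Put $\tau=\delta$ if $n\ge\sqrt\ell$, and $\tau=\theta M$ otherwise. Let
\[
r=\ep e^{\theta n},\qquad s_j=e^jr,\qquad a_j=\theta^5s_j ,
\]
where $j$ runs over the indices appearing in $\mcl A(x;r,\rho)$. There are between $(1-2\theta)n$ and $n$ of these. Let $\mcl T$ be the event that
\[
|h^*_{\ep,s}-h_\ep^*|\le\tau\ \text{ on }B_1(U),\qquad\text{for }s=r,\ s=10\rho\text{ and all }s=a_j .
\]
All these $s$ satisfy $s/\ep\ge n^2$ for small $\ep$, and $\tau^2n^4/\ell\to\infty$. By Lemma~\ref{lem-trunc} and a union bound, $\mcl T$ has high probability.

The next lemma is the upper bound on the probability of a bottleneck.

\begin{lem}\label{lem-bottleneck}
There is $C_1=C_1(\xi)$ such that the following holds with $\Lambda=e^{\xi(1+C_1\theta)M}$. For small $\ep$ and each $x\in B_r(U)$,
\[
\PP\big[\mcl T\text{ occurs and fewer than $\theta n$ annuli of $\mcl A(x;r,\rho)$ are $\Lambda$-bridged}\big]\le2\ep^{2+2\theta}.
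\]
\end{lem}

\begin{proof}
Let $A_j=\An_{s_j,s_{j+1}}(x)$, $S_j=a_j\ZZ^2\cap A_j$ and $\Phi_j=h*k_{a_j,a_j}$. Note that $\#S_j\le C\theta^{-10}$.

\emph{Step 1: distances are described by $\Phi_j$ near most circles.} Call $y\in S_j$ \emph{irregular} if one of
\[
X_{a_j}^0(y),\qquad X_{a_j}^\ep(y),\qquad\sup_{B_{a_j}(y)}|\Phi_j-h_{a_j}(y)|
\]
is at least $\theta M$. This event is local to $B_{6a_j}(y)$. By Lemma~\ref{lem-tail} and scaling, its probability is at most $Ce^{-c\theta^2M^2}$. On $\mcl T$, if $y$ is regular and $y'\in B_{a_j}(y)$, then
\begin{equation}\label{eq-regular}
\begin{aligned}
&\text{some net for $(y,a_j)$ has $\td$-length at most }a_j^{\xi Q}e^{\xi\Phi_j(y')+C\theta M},\\
&\text{all test paths for $(y,a_j)$ have $\td$-length at least }a_j^{\xi Q}e^{\xi\Phi_j(y')-C\theta M}.
\end{aligned}
\end{equation}

Call $j$ \emph{wild} if $S_j$ has at least $1000\lceil\theta^{-7/2}\rceil$ irregular points. Since $\theta^2M^2\ge\log^2M$ and $\#S_j\le CM^{10}$, the bound \eqref{eq-grid} shows that $j$ is wild with probability at most $\exp(-c\theta^{-3/2}M^2)$. By \eqref{eq-concentric}, if $\theta_0$ is small,
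\begin{equation}\label{eq-wild}
\PP[\text{at least $\theta n$ indices are wild}]\le2^n\exp(-c\theta^{-1/2}nM^2)\le\ep^3 .
\end{equation}

Call $u\in(s_j,s_{j+1})$ \emph{clean} if $\partial B_u(x)$ is at distance more than $10a_j$ from $\partial A_j$ and from all irregular points of $S_j$. If $j$ is not wild, the radii which are not clean have measure at most $C\theta^{3/2}s_j\le\theta s_j$. So the clean radii have mass at least $1-\theta$ for the measure $du/u$.

\emph{Step 2: an annulus which is not bridged forces oscillation.} For a function $F$ on $\partial B_u(x)$, let
\[
V_u(F)=\max\{F(y_2)+F(y_4)-F(y_1)-F(y_3)\},
\]
the maximum being over cyclically ordered points $y_1,y_2,y_3,y_4$ of the circle. This is a seminorm, and $2V_u(F)$ is at most the total variation of $F$ on the circle.

Suppose that $\mcl T$ occurs, $j$ is not wild, and $A_j$ is not $\Lambda$-bridged. Let $\gamma,\gamma'$ be crossings which show this; they are disjoint. Let $u$ be clean, and choose points $y_1\in\gamma$ and $y_3\in\gamma'$ on $\partial B_u(x)$. By (N1) and \eqref{eq-regular}, the longer of the two crossings has length at least
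\[
a_j^{\xi Q}\exp\big(\xi\max\{\Phi_j(y_1),\Phi_j(y_3)\}-C\theta M\big).
\]
Let $\alpha$ be either arc of the circle between $y_1$ and $y_3$. Take the nets in \eqref{eq-regular} for all grid points at distance less than $a_j$ from $\alpha$. Their union lies in $A_j$, is connected by (N2), and meets $\gamma$ and $\gamma'$ by (N1). Hence
\[
\td(\gamma,\gamma';\ol{A_j})\le a_j^{\xi Q}\exp\big(\xi\max_\alpha\Phi_j+C\theta M\big).
\]
The left side exceeds $\Lambda$ times the length of the longer crossing. Using both arcs, we obtain
\begin{equation}\label{eq-osc}
V_u(\Phi_j)\ge2\big(1+(C_1-C)\theta\big)M ,
\end{equation}
where $C$ does not depend on $C_1$.

\emph{Step 3: Gaussian concentration.} Consider the seminorm
\[
\mcl V(f)=\sum_j\int_{s_j+a_j}^{s_{j+1}-a_j}V_u(f*k_{a_j,a_j})\,\frac{du}u .
\]
Let $A_j'=\An_{s_j+a_j,s_{j+1}-a_j}(x)$. By Jensen's inequality, $\int_{A_j'}|\nabla(f*k_{a_j,a_j})|^2\le\int_{A_j}|\nabla f|^2$. By the Cauchy--Schwarz inequality,
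\[
\mcl V(f)\le\frac12\sum_j\int_{A_j'}\frac{|\nabla(f*k_{a_j,a_j})(y)|}{|y-x|}\,dy\le\frac12(2\pi n)^{1/2}\Big(\int|\nabla f|^2\Big)^{1/2}=\pi\sqrt n\,\|f\|_\nabla .
\]
Gaussian concentration therefore gives
\begin{equation}\label{eq-borell}
\PP\big[\mcl V(h)\ge\EE\mcl V(h)+2(1+\theta)nM\big]\le\exp\Big(-\frac{2(1+\theta)^2nM^2}{\pi^2}\Big)\le\ep^{2+2\theta}.
\end{equation}

To bound the mean, cover $A_j$ by $O(\theta^{-10})$ balls of radius $a_j$. On each ball the oscillation of $\Phi_j$ has Gaussian tails, and at its center $\Phi_j-h_{s_j}(x)$ has variance $O(\log\theta^{-1})$. So $\EE\sup_{A_j}|\Phi_j-h_{s_j}(x)|\le C\log\theta^{-1}$, and $\EE\mcl V(h)\le C\theta nM$.

Finally, suppose that the event in the lemma occurs and that fewer than $\theta n$ indices are wild. Then \eqref{eq-osc} holds at the clean radii of at least $(1-4\theta)n$ annuli, so
\[
\mcl V(h)\ge2(1-5\theta)\big(1+(C_1-C)\theta\big)nM .
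\]
For $C_1$ large enough, this implies the event in \eqref{eq-borell}. Together with \eqref{eq-wild}, this proves the lemma.
\end{proof}

\begin{prop}\label{prop-upper}
For each $\delta>0$, with high probability $K_\ep^\pm(\rho)\le1+\delta+e^{C\theta M}\Theta$.
\end{prop}

\begin{proof}
Let $\mcl B$ be the set of points of $r\ZZ^2\cap B_r(U)$ which are not $c_*^{\pm1}e^\tau$-good at scale $r$ for the pair truncated at $r$. A given grid point is in $\mcl B$ with probability $q=q_\pm(e^{-\theta n},c_*^{\pm1}e^\tau)$. We claim that
\begin{equation}\label{eq-q}
\frac{\log(1/q)}{\max\{n,M^2\}}\to\infty .
\end{equation}
If $n\ge\sqrt\ell$, then $M^2\le\pi^2n$, and Proposition~\ref{prop-bad}(a) gives $\log(1/q)\ge cn\,\theta\log^2\ell$. The factor $\theta\log^2\ell$ tends to infinity in case (I). It does so in case (II) as well, since there $M\le\pi\log^2\ell$. If $n<\sqrt\ell$ and $\ep$ is small, then we are in case (I), $n\le M^2$ and $\tau=\theta M$, so the claim follows from Proposition~\ref{prop-bad}(b).

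Let $N$ be the least positive integer with $q^{\beta N/2}\le\ep^3$. By \eqref{eq-q}, $N=o(\min\{M^2,n\})$. In particular $N=o(\theta n)$; in case (II) this holds because $M^2=o(\theta n)$. A ball of radius $2\rho$ contains at most $Ce^{2n}\le q^{-\beta/2}$ grid points. Apply \eqref{eq-grid} to $O(\ep^{-2})$ such balls. We find that with high probability every ball of radius $\rho$ contains at most $1000N$ points of $\mcl B$.

Since $\ep^\theta\to0$, Lemma~\ref{lem-bottleneck} and a union bound show that with high probability $\mcl T$ occurs and every point of $r\ZZ^2\cap B_r(U)$ has at least $\theta n$ annuli which are $\Lambda$-bridged. Apply Lemma~\ref{lem-surgery} with $m=\lfloor\theta n/2\rfloor$ and $L=c_*^{\pm1}e^{(1+\xi)\tau}$. Using Theorem~\ref{thm-a} and $n=\pi^2\ell/M^2$, we get
\[
K_\ep^\pm(\rho)\le(1+o(1))\,e^{(1+\xi)\tau}\Big(1+\frac{CM^2\Lambda}{\theta n}\Big)\le(1+o(1))\,e^{(1+\xi)\tau}\big(1+e^{C\theta M}\Theta\big).
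\]
If $n\ge\sqrt\ell$, then $\tau=\delta$, and the result follows because $\delta$ is arbitrary. Otherwise $M\ge\ell^{1/4}$, so $\Theta\ge1$ and the whole right side is at most $e^{C\theta M}\Theta$.
\end{proof}

\subsection{Lower bound for the Lipschitz constants}\label{sec-lower}

\begin{prop}\label{prop-lower}
With high probability $K_\ep^\pm(\rho)\ge e^{-C\theta M}\Theta$.
\end{prop}

\begin{proof}
In Steps 1--4 we rescale space by $1/\ep$ using \eqref{eq-scaling}, so that the mollification scale is $1$. Let $R=10e^n$, so that $\rho$ becomes $R/10$. We use the pair $(d,\td)$ truncated at $R$. Its kernel $k=k_{1,R}$ is radial, is supported in $B_{R/10}(0)$, and satisfies $k\le2p_{1/2}$. Write $\langle y\rangle=\max\{|y|,1\}$ and $\lambda=\log\theta^{-1}$, and recall that $\lambda\le\theta M$.

Let $I=[-R/2,R/2]$, and let $\Sigma$ be the boundary of the half-disk $\{|y|<R,\ \operatorname{Re}y>0\}$. We will make $I$ a cheap channel for $d$ and $\Sigma$ a barrier for $\td$, although the two meet at $0$. Let
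\[
\mathsf c=d\big(B_{R/10}(R/2),B_{R/10}(-R/2);B_{2R}(0)\big).
\]
Let $\mathsf b$ be the infimum of the $\td$-lengths of paths in $B_{2R}(0)$ which meet $\Sigma$ and have diameter at least $R/10$. The ratio $\mathsf b/\mathsf c$ is local to $B_{6R}(0)$.

Adding a function $f$ to $h$ multiplies the LQG length element by $e^{\xi f}$ and the LFPP length element by $e^{\xi k*f}$. We write $f^d$ and $f^{\td}$ for whichever of $f$ and $k*f$ corresponds to $d$ and to $\td$.

\emph{Step 1: a profile which the two metrics see differently.} Recall $g_0$ from \eqref{eq-g0}. Let $\chi(y)=\min\{1,(2-\theta|y|)_+\}$ and
\[
g_+(y)=(1-\chi(y))\,g_0(y)+\chi(y)\min\{1,|\operatorname{Im}y|/\theta\},\qquad g_-(y)=1-g_+(iy).
\]
Both functions take values in $[0,1]$ and equal $g_0$ outside $B_{2/\theta}(0)$. We have $g_+=0$ on $\RR$. Since $1-g_0(y)\le|\operatorname{Re}y|/|y|$, we also have
\[
1-g_+(y)\le\theta|\operatorname{Re}y|+\mathbf 1_{\{|\operatorname{Im}y|\le\theta\}},
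\]
so $k*g_+\ge1-C\theta$ on $i\RR$. By symmetry, $g_-=1$ on $i\RR$ and $k*g_-\le C\theta$ on $\RR$.

Fix a Lipschitz function $g_1:\{|y|\ge3/4\}\to[0,1]$ which equals $g_0$ on $\{|y|=3/4\}$, equals $1$ on the unit circle and on $\pm i[3/4,1]$, and vanishes outside $B_2(0)$. Let $g=g_\pm$ on $B_{3R/4}(0)$, according to the sign under consideration, and let $g=g_1(\cdot/R)$ elsewhere.

We have $|\nabla g|\le C/\theta$ on $B_{2/\theta}(0)$ and $|\nabla g(y)|\le C/|y|$ outside this disk. Hence the gradients of $g$ and $k*g$ are at most $C\theta^{-2}/\langle y\rangle$. Also $k*g=k*g_\pm$ on $\ol{B_{R/2}(0)}$, and $|k*g-g|\le C/R$ outside it. Put $r_x=\theta^3\langle x\rangle$. For either sign it follows that
\begin{equation}\label{eq-profile}
g^d\le C\theta\ \text{ on }\bigcup_{x\in I}B_{5r_x}(x),\qquad g^{\td}\ge1-C\theta\ \text{ on }\bigcup_{x\in\Sigma}B_{5r_x}(x).
\end{equation}
Since $|\nabla g_0(y)|=2/(\pi|y|)$ a.e.\ and $n\ge\theta^{-6}$,
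\begin{equation}\label{eq-gnorm}
\|g\|_\nabla\le\frac2\pi\sqrt n+C\theta^{-2}\le\frac2\pi(1+C\theta)\sqrt n .
\end{equation}

\emph{Step 2: freezing the typical fluctuations.} Choose a finite set $\mcl F\subset I\cup\Sigma$ containing $\pm R/2$, such that consecutive points $x,x'$ along $I$ or along $\Sigma$ are within arc length $\min\{r_x,r_{x'}\}$ of each other. We can do this with $O(\theta^{-3})$ points in each shell $\{e^j\le\langle x\rangle<e^{j+1}\}$.

Let $J=\lceil\log R\rceil+5$ and $H_j=\lfloor h_{e^j}(0)+Qj\rfloor$, so that $H_0=0$. For $0\le j\le J$, let $Y_j$ be the least positive integer such that $|H_{j+1}-H_j|\le Y_j$ and the following holds for both metrics and all $x\in\mcl F$ in the $j$th shell: some net for $(x,r_x)$ has length at most $e^{\xi(H_j+Y_j)}$, and all test paths for $(x,r_x)$ have length at least $e^{\xi(H_j-Y_j)}$.

We claim that $\EE Y_j^2\le C\lambda^2$. Indeed, $Y_j$ is at most $C\lambda$ plus a constant times the largest of $|h_{e^{j+1}}(0)-h_{e^j}(0)|$ and the quantities
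\[
|h_{r_x}(x)-h_{e^j}(0)|,\qquad X^0_{r_x}(x),\qquad X^1_{r_x}(x),\qquad\sup_{B_{5r_x}(x)}|h^*_{1,r_x}-h^*_{1,R}| ,
\]
for $x\in\mcl F$ in the shell. If $r_x<1$, then $j\le3\lambda$, and we replace the last two quantities by $\sup_{B_5(x)}|h^*_{1,R}-h_{e^j}(0)|$. By Lemmas~\ref{lem-trunc} and~\ref{lem-tail} and the Borell--TIS inequality, all these variables have Gaussian tails after division by $\sqrt\lambda$. There are $O(e^{3\lambda})$ of them, and the claim follows.

By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq-Y}
\sum_jY_j^2\le Cn\lambda^2\qquad\text{and}\qquad\sum_j(1+j)^{-2}Y_j^2\le C\lambda^2 .
\end{equation}
In that case the integers $Y_j$ and $H_{j+1}-H_j$ have absolute values summing to at most $Cn\lambda$, which leaves at most $e^{Cn\lambda}$ possibilities for them. So there are \emph{deterministic} values of $(Y_j,H_j)_{j\le J}$, satisfying \eqref{eq-Y}, which are taken on an event $\mcl G$ with $\PP[\mcl G]\ge e^{-Cn\lambda}$. From now on $Y_j$ and $H_j$ denote these values.

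\emph{Step 3: the shift.} Let $H(y)$ and $Y(y)$ be the continuous functions which are affine in $\log\langle y\rangle$ on each shell, are constant for $|y|\ge e^J$, and take the values $H_j$ and $4\sum_{|i-j|\le3}Y_i$ when $\langle y\rangle=e^j$. For $x\in\mcl F$ in the $j$th shell,
\begin{equation}\label{eq-HY}
|H-H_j|+Y_j\le Y/2\quad\text{on }B_{5r_x}(x).
\end{equation}
By \eqref{eq-Y}, the functions $H$ and $Y$ are $C\lambda$-Lipschitz, $\|H\|_\nabla+\|Y\|_\nabla\le C\lambda\sqrt n$, and $Y\le C\lambda^2$ on $B_{2/\theta}(0)$.

Let $M'=(1-C_2\theta)M$, where $C_2$ is chosen below and $\theta_0\le1/(2C_2)$. The constants $C$ in Steps 3 and 4 do not depend on $C_2$. Define the deterministic function
\[
f=(M'+2Y)\,g-Y-H .
\]
The gradient bounds for $g$ give $\|Y\nabla g\|_{L^2}\le C\lambda^2\theta^{-2}+C\lambda\sqrt n\le C\lambda\sqrt n$. With \eqref{eq-gnorm} and $\lambda\le\theta M$, this yields
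\begin{equation}\label{eq-fnorm}
\|f\|_\nabla\le\frac2\pi\sqrt n\,(M'+C\theta M).
\end{equation}

Because $H$ and $Y$ are $C\lambda$-Lipschitz, $f^d=(M'+2Y)g^d-Y-H+O(\lambda)$, and likewise for $\td$. Let $x\in\mcl F$ lie in the $j$th shell. For small $\theta_0$, \eqref{eq-profile} and \eqref{eq-HY} show that on $B_{5r_x}(x)$,
\[
H_j+Y_j+f^d\le C\theta M\ \text{ if }x\in I,\qquad H_j-Y_j+f^{\td}\ge M'-C\theta M\ \text{ if }x\in\Sigma .
\]

Suppose that $\mcl G$ occurs, and consider the metrics associated with $h+f$. Each $x\in\mcl F\cap I$ has a net of $d$-length at most $e^{C\theta M}$. There are $O(n\theta^{-3})$ such points, so (N2) gives $\mathsf c\le ne^{C\theta M}$. By (N1), each path in the definition of $\mathsf b$ contains a test path for some $(x,r_x)$ with $x\in\mcl F\cap\Sigma$. So $\mathsf b\ge e^{\xi M'-C\theta M}$. Thus, for a suitable $C_3$, the event
\[
E=\big\{\mathsf b/\mathsf c\ge n^{-1}e^{\xi M'-C_3\theta M}\big\}
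\]
satisfies $\PP[h+f\in E]\ge e^{-Cn\lambda}$.

\emph{Step 4: the cost of the shift.} By the Cameron--Martin formula and H\"older's inequality with exponent $1+\theta$,
\[
\PP[h+f\in E]\le\PP[E]^{\theta/(1+\theta)}\,e^{\theta\|f\|_\nabla^2/2}.
\]
We have $n\lambda/\theta\le nM\le\pi^2\theta\ell$. So \eqref{eq-fnorm} gives
\[
-\log\PP[E]\le2(1+\theta)\big(1-(C_2-C)\theta\big)^2\ell+C\theta\ell .
\]
Choosing $C_2$ large, we obtain $\PP[E]\ge\ep^{2-\theta}$.

\emph{Step 5: a bottleneck occurs somewhere in $U$.} Return to the original units. The set $U$ contains at least $c_U\rho^{-2}=c_U\ep^{-2+2\zeta}$ disjoint disks of radius $70\rho$, where $c_U>0$. For small $\ep$ we have $2\zeta\le\theta/2$. Apply Lemma~\ref{lem-decouple} to the complements of the translates of $E$. The probability that $E$ occurs at none of the centers is at most $\exp(-\beta c_U\ep^{-\theta/2})$, which tends to zero.

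Suppose that $E$ occurs at the center $x$, and let $\mathsf b,\mathsf c$ be the corresponding quantities. There are $z\in B_\rho(x+5\rho)$ and $w\in B_\rho(x-5\rho)$ with $d(z,w;U)\le2\mathsf c$. A path from $B_\rho(z)$ to $B_\rho(w)$ must hit $x+\ep\Sigma$, and up to that time it stays in the half-disk and has diameter at least $\rho$. So its $\td$-length is at least $\mathsf b$. On $\mcl T$, removing the truncation and the factor $\phi(\ep)$ changes these lengths by a factor of at most $e^{C\theta M}$. Since $n\le\ell$, the proposition follows.
\end{proof}

\subsection{The best constants and the threshold}

\begin{proof}[Proof of Theorem~\ref{thm-constant}]
Lemma~\ref{lem-one} and Propositions~\ref{prop-upper} and~\ref{prop-lower} give \eqref{eq-main} with $\Upsilon=e^{C\theta M}$. In case (I), choosing $\theta\le\delta/(\pi C)$ makes this at most $e^{\delta/\sqrt\zeta}$. In case (II) it equals $M^C$, which is at most $\zeta^{-C}$ for small $\ep$.
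\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold}]
Let $b$ be as in Theorem~\ref{thm-constant}, and put $b_0=2b+1$. The constants $K_\ep^\pm(\ep^{1-\zeta})$ are non-increasing in $\zeta$, and they are at least $1-o(1)$ by Lemma~\ref{lem-one}. So it suffices to treat the cases of equality in (i) and (ii). In both, $\zeta$ is of order $(\log\ell)^{-2}$. In (i) we have $\Theta=(\log\ell)^{-b_0}$, so $\zeta^{-b}\Theta\to0$. In (ii) we have $\Theta=(\log\ell)^{b_0}$, so $\zeta^b\Theta\to\infty$. Now apply the second part of Theorem~\ref{thm-constant}.
\end{proof}

\end{document}
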